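\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theo}{\indent Theorem}[section]
\newtheorem{prop}[theo]{\indent Proposition}
\newtheorem{rem}[theo]{\indent Remark}
\newtheorem{lem}[theo]{\indent Lemma}
\newtheorem{ass}[theo]{\indent Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\jump}{\bar\lambda}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title{A short proof of metastability for mean-field spiking neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ neurons in mean-field interaction, with leakage, reset, and a piecewise linear saturating spiking rate. A theorem of L\"ocherbach and Monmarch\'e states that the time needed to leave a region of sustained activity, divided by its mean, is asymptotically exponential. We give a short self-contained proof based on 1) a drift inequality, 2) a pathwise bound for the synchronous coupling and 3) a comparison of the exit time with its equilibrium distribution. It covers a larger set of parameters and gives exponentially small errors. We also show that the part of the theorem which concerns neighbourhoods of the equilibrium rate is false, as stated, for very narrow neighbourhoods. We give a necessary and sufficient condition for its validity, and we prove it for all neighbourhoods with a corrected set of initial conditions.
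\end{abstract}

\maketitle

{\it MSC 2020}: 60G55, 60J25, 60K35

\section{Introduction}

This paper deals with a network of $N$ neurons described by their membrane potentials. A neuron with potential $u$ spikes at rate $\lambda(u)$. A spike sends the potential of its emitter to $0$ and raises every other potential by $h/N$, and all potentials leak at rate $\alpha$. The model goes back to Galves and L\"ocherbach \cite{GL}, and its mean-field limit is studied in \cite{DGLP,FL,RT,CTV}. For strong interactions this limit has an active equilibrium, whereas a finite network eventually falls silent \cite{DO}. L\"ocherbach and Monmarch\'e \cite{LM} describe how the two facts fit together. Their main result, Theorem~2.14 of \cite{LM}, says that for saturating rates the network leaves the active regime at an asymptotically exponential time. (All references to \cite{LM} are to the arXiv version.)

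Exponentiality of exit times is the hallmark of metastability in the pathwise approach \cite{CGOV}. General criteria, which combine recurrence to a trap with loss of memory inside it, are given in \cite{BOV,FMNS} and in \cite[Section 5]{LM}. Other neuronal models are treated in \cite{Andre,Laxa}, and mean-field diffusions in \cite{Mon}. For the present model, the only proof we know of is that of \cite{LM}. It uses an auxiliary Markov process and its large deviations, the longtime convergence of the non-linear limit, propagation of chaos, a coupling involving systems from which one neuron is disconnected, and the study of an approximate functional equation.

We keep the central observation of \cite{LM}. In an active network, a neuron which has not spiked recently has a saturated rate, so that the discrepancy between two synchronously coupled systems obeys a delay inequality. Our first simplification is to write this inequality \emph{path by path}. The number of neurons sensitive to a discrepancy is then bounded by the number of recent points of the driving Poisson measures. This removes the dependence problem which complicates the coupling in \cite{LM}, and the same inequality also keeps the network near its equilibrium rate. The resulting count of discrepancies is in the spirit of the stability arguments of Br\'emaud and Massouli\'e \cite{BM}. Our second simplification is to couple the process with a copy started from its own occupation measure before exit. This gives the exponential law in a few lines, with no recurrence hypothesis. It rests on the known principle that a law close to its equilibrium distribution is nearly exponential, see Pek\"oz and R\"ollin \cite{PR}, who also apply it to hitting times. The occupation measure is a familiar substitute for a quasi-stationary distribution, see \cite{BP}.

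The results are stated in Section~\ref{sec:model}, where we also explain the correction that the statement of \cite{LM} requires. Section~\ref{sec:lower} bounds the mean spiking rate from below by a drift computation, which refines the one behind the auxiliary process of \cite{LM}. Section~\ref{sec:coupling} contains the pathwise inequality and its two applications. Section~\ref{sec:general} gives the general criterion, and the main theorems are deduced in Section~\ref{sec:conclusion}. No result of \cite{LM} is used.

\subsection*{General notation}
\begin{itemize}
\item $\pi^i(dt,dz)$, $i\geq1$, are independent Poisson random measures on $\R_+^2$ with intensity $dt\,dz$. Filtrations satisfy the usual conditions.
\item $\mu(f)=\int f\,d\mu$, and $W_1$ is the Wasserstein distance of order $1$.
\item $C$ and $\theta$ are positive constants which may change from line to line. They never depend on $N$ or on the initial condition.
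\end{itemize}

\section{Setting and main results}\label{sec:model}

Let $\alpha,h>0$. The potentials $U=(U_1,\dots,U_N)\in\R_+^N$ solve
\begin{multline}\label{eq:U}
dU_i(t)=-\alpha U_i(t)\,dt+\frac hN\sum_{j\neq i}\int_{\R_+}\indiq_{\{z\le\lambda(U_j(t-))\}}\pi^j(dt,dz)\\
-U_i(t-)\int_{\R_+}\indiq_{\{z\le\lambda(U_i(t-))\}}\pi^i(dt,dz).
\end{multline}
We denote by $\cL$ the generator of $U$ and by $\jump(u)=\frac1N\sum_i\lambda(u_i)$ the mean spiking rate. The following is in force throughout.

\begin{ass}\label{ass}
$\lambda(u)=(ku)\wedge\lambda_*$ with $k,\lambda_*>0$, and the parameters $a=\alpha/(kh)$ and $b=\lambda_*/(kh)$ satisfy $a<1$ and $4b\le(1-a)^2$.
\end{ass}

We put
\[
z_*=\lambda_*\Big(1-\frac b{1-a}\Big)\ \geq\ \frac34\lambda_*.
\]

\begin{rem}\label{rem:param}
The hypothesis of \cite[Theorem 2.14]{LM} is that $2a+b<1$ and that $c=1/(1-2a-b)$ satisfies $bc\,e^{bc}\big(1+c\,e^{(4+2b)c}\big)\le1$. It gives $bc^2e^4\le1$, hence $b\le e^{-4}(1-a)^2$. So it implies Assumption~\ref{ass}, and also $b/(1-a)<1/50$.
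\end{rem}

In the mean-field limit a neuron follows
\begin{equation}\label{eq:limit}
d\bar U(t)=\big(-\alpha\bar U(t)+h\E[\lambda(\bar U(t))]\big)dt-\bar U(t-)\int_{\R_+}\indiq_{\{z\le\lambda(\bar U(t-))\}}\pi^1(dt,dz).
\end{equation}

\begin{prop}\label{prop:g}
Equation \eqref{eq:limit} has exactly one invariant law $g\neq\delta_0$. Its rate $p_*=g(\lambda)$ satisfies $z_*\le p_*\le\lambda_*(1-b/4)$.
\end{prop}

This is proven in Section~\ref{sec:equilibrium}. Define
\[
\cB_\delta=\{|\jump-p_*|\le\delta\},\qquad
\cW(u)=W_1\Big(\frac1N\sum_{i=1}^N\delta_{\lambda(u_i)},\ g\circ\lambda^{-1}\Big).
\]
Observe that $|\jump(u)-p_*|\le\cW(u)$, and that $\cW(u)\le\lambda_*/N$ when $u_i$ is the quantile of order $(i-\frac12)/N$ of $g$. For a measurable set $\cD\subset\R_+^N$, let $\tau=\inf\{t\geq0: U(t)\notin\cD\}$. For $\cK\subset\cD$, the two errors to be controlled are gathered in
\[
\cE_N(\cK)=\sup_{u\in\cK}\sup_{t\geq0}\big|\P_u(\tau\geq t\,\E_u\tau)-e^{-t}\big|\ \vee\ \sup_{u,v\in\cK}\Big|\frac{\E_u\tau}{\E_v\tau}-1\Big|.
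\]
Besides the sets $\{\jump\geq\gamma\}$, we consider domains such that, for some $\delta>0$ independent of $N$,
\begin{equation}\label{eq:D}
\cB_\delta\subset\cD\subset\{\jump\geq\delta\}.
\end{equation}

\begin{theo}\label{thm:main}
Consider one of the following situations.
\begin{enumerate}
\item $\cD=\{\jump\geq\gamma\}$ and $\cK=\{\jump\geq\delta\}$, with $0<\gamma<z_*$ and $\gamma<\delta\le\lambda_*$.
\item $\cD$ satisfies \eqref{eq:D} with $\delta>\lambda_*b/(1-a)$, and $\cK=\cB_\gamma$ with any $\gamma\in(0,\delta)$.
\item $\cD$ satisfies \eqref{eq:D} with any $\delta>0$, and $\cK=\{\cW\le\gamma\}$ with $0<\gamma\le\gamma_0$, where $\gamma_0>0$ depends only on $\delta$ and on the parameters.
\end{enumerate}
Then $\sup_{u\in\R_+^N}\E_u\tau<\infty$ for each $N$, and there exist $C,\theta,N_0$ such that, for $N\geq N_0$,
\[
\cE_N(\cK)\le Ce^{-\theta N}\qquad\text{and}\qquad\inf_{u\in\cK}\E_u\tau\geq\tfrac12e^{\theta N}.
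\]
\end{theo}

Case (1) contains the first case of \cite[Theorem 2.14]{LM}, in which $\gamma<\lambda_*(1-a-b)/2$. The second case of that theorem asserts that $\cE_N(\cB_\gamma)\le C\ln N/N^{1/4}$ under \eqref{eq:D}, with no lower bound on $\delta$. Case (2) proves it with a better error when $\delta>\lambda_*b/(1-a)$. For the parameters of \cite{LM} this includes all $\delta\geq\lambda_*/50$. The next result determines when the assertion holds in general, and shows that our restriction on $\delta$ cannot be removed.

\begin{theo}\label{thm:narrow}
Let $\cD$ satisfy \eqref{eq:D} and let $\gamma\in(0,\delta)$. There exist $T,C,\theta,N_0$ such that $q_N=\sup_{u\in\cB_\gamma}\P_u(\tau\le T)$ satisfies, for $N\geq N_0$,
\begin{equation}\label{eq:criterion}
q_N-Ce^{-\theta N}\ \le\ \cE_N(\cB_\gamma)\wedge1\ \le\ C\big(q_N+e^{-\theta N}\big).
\end{equation}
If $\cD=\cB_\delta$ with $\delta\le\lambda_*b/8$, then $q_N\to1$, so that $\cE_N(\cB_\gamma)$ does not tend to $0$, whatever $\gamma\in(0,\delta)$.
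\end{theo}

Theorems~\ref{thm:main} and \ref{thm:narrow} are proven in Section~\ref{sec:conclusion}.

\begin{rem}
By \eqref{eq:criterion}, the bound claimed in \cite{LM} holds if and only if $q_N=O(\ln N/N^{1/4})$, and it fails for narrow bands. The faulty step is in the proof of the last point of \cite[Proposition 6.1]{LM}, where a solution of \eqref{eq:limit} whose rate starts near $p_*$ is said to keep a rate near $p_*$. The contraction invoked there controls the later deviation by $\cW(u)$, and not by $|\jump(u)-p_*|$. Case (3) of Theorem~\ref{thm:main} is the corresponding repair.
\end{rem}

\section{Lower bound on the mean spiking rate}\label{sec:lower}

\subsection{Units and fluctuations}
Replacing $U(t)$ by $(k/\lambda_*)U(t/\lambda_*)$, we assume from now on that $k=\lambda_*=1$. Then $\lambda(x)=x\wedge1$, $b=1/h$, $z_*=1-1/(h-\alpha)$, and Assumption~\ref{ass} reads $h>\alpha$ and $(h-\alpha)^2\geq4h$. In particular $h-\alpha\geq4$ and $hz_*-\alpha\geq\frac34(h-\alpha)$. The length $\ell=3/(2(h-\alpha))$ therefore satisfies
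\begin{equation}\label{eq:ell}
\ell\le\frac38,\qquad \ell(1+h\ell)\le\frac{15}{16},\qquad \ell(hz_*-\alpha)>1.
\end{equation}
Fix $\rho<z_*$ such that $\ell(h\rho-\alpha)>1$. Since $1-e^{-y}\geq y/(1+y)$ for $y\geq0$, we have
\begin{equation}\label{eq:climb}
e^{-\alpha t}x+h\rho\,\frac{1-e^{-\alpha t}}{\alpha}\ \geq\ \frac{x+h\rho t}{1+\alpha t}\ >\ 1\qquad\text{for } x\in[0,1),\ t=\ell(1-x).
\end{equation}

We say that a property depending on some time variables holds \emph{with overwhelming probability} (w.o.p.) if there are $C,\theta>0$ such that, with probability at least $1-Ce^{-\theta N}$, it holds simultaneously for all relevant values of these variables in $[0,e^{\theta N}]$. This notion is stable under finite intersections, and only large $N$ matter.

\begin{lem}\label{lem:mart}
Let $H_1,\dots,H_N$ be predictable and bounded by a constant $B$ independent of $N$, and let
\[
M_t=\frac1N\sum_{i=1}^N\int_{(0,t]\times[0,1]}H_i(s,z)\big(\pi^i(ds,dz)-ds\,dz\big).
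\]
For every $\eps>0$, w.o.p.\ $|M_t-M_s|\le\eps(1+t-s)$ for all $s\le t$.
\end{lem}

\begin{proof}
Take $r>0$ with $rB\le1$ and $rB^2\le\eps/4$, and fix an integer $n\geq0$. As $e^x-1-x\le x^2$ on $[-1,1]$, the processes $\exp(\pm rN(M_t-M_n)-Nr^2B^2(t-n))$, $t\geq n$, are supermartingales. By the maximal inequality, $|M_t-M_n|\le\frac\eps4(1+t-n)$ for all $t\geq n$, outside an event of probability $2e^{-r\eps N/4}$. Take the union over $n\le e^{\theta N}$ with $\theta=r\eps/8$, and compare $M_s$ and $M_t$ with $M_{\lfloor s\rfloor}$.
\end{proof}

The atoms of $\pi^i$ in $\R_+\times[0,1]$ are called the \emph{rings} of neuron $i$. Every spike is a ring, and every ring of a neuron with potential at least $1$ is a spike. Let $NR_t$ and $NS_t$ be the total numbers of rings and of spikes in $(0,t]$, and let
\[
J(s,t)=h\int_{(s,t]}e^{-\alpha(t-r)}dS_r
\]
be the input received during $(s,t]$. If neuron $i$ does not spike in $(s,t]$, then
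\begin{equation}\label{eq:flow}
U_i(t)=e^{-\alpha(t-s)}U_i(s)+J(s,t).
\end{equation}
For every $\eps>0$, w.o.p., for all $s\le t$,
\begin{align}
|R_t-R_s-(t-s)|&\le\eps(1+t-s),\label{eq:R}\\
\Big|J(s,t)-h\int_s^te^{-\alpha(t-r)}\jump(U(r))\,dr\Big|&\le\eps(1+t-s).\label{eq:J}
\end{align}
Both follow from Lemma~\ref{lem:mart}. Indeed, with $M_t=hS_t-h\int_0^t\jump(U(r))dr$, the difference in \eqref{eq:J} equals $e^{-\alpha(t-s)}(M_t-M_s)+\int_s^t\alpha e^{-\alpha(t-r)}(M_t-M_r)dr$, which is an average of increments of $M$.

\subsection{A drift inequality}
For $\eta\in(0,1]$ we smooth the corner of $\lambda$ by setting
\[
\phi(x)=\int_0^x1\wedge\frac{(1-y)_+}{\eta}\,dy.
\]
Then $\phi\le\lambda\le\phi+\eta$. The derivative $\phi'$ is Lipschitz and non-increasing, vanishes on $[1,\infty)$, and satisfies $\phi'\geq1-\lambda$.

\begin{lem}\label{lem:drift}
Let $\mu$ be a probability measure on $\R_+$, $z=\mu(\lambda)$ and $p\geq z$. Then
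\[
\int\big[(hp-\alpha x)\phi'(x)-\lambda(x)\phi(x)\big]\mu(dx)\ \geq\ (h-\alpha)\,z\,(z_*-z).
\]
\end{lem}

\begin{proof}
We have $x\phi'(x)=\lambda(x)\phi'(x)$. Since $\lambda$ and $\phi'$ vary in opposite directions, Chebyshev's association inequality gives $\mu(\lambda\phi')\le z\mu(\phi')$. As $\phi\le1$, the integral is at least $(h-\alpha)z\mu(\phi')-z$, and $\mu(\phi')\geq1-z$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $0<\gamma<\delta$ with $\gamma<z_*$. There exists $T_1\geq\ell$ such that, if $\jump(U(0))\geq\delta$, then w.o.p.
\[
\jump(U(t))\geq\gamma\ \text{ for all }t\geq0\qquad\text{and}\qquad J(t-\ell,t)\geq1\ \text{ for all }t\geq T_1.
\]
\end{prop}

\begin{proof}
{\bf Step 1.} Let $\rho'=\rho\vee\gamma$ and choose $\eta$ with $\gamma+2\eta\le\delta$ and $\rho'+2\eta<z_*$. The function $F(u)=\frac1N\sum_i\phi(u_i)$ satisfies $F\le\jump\le F+\eta$. Since $\phi'$ is bounded and Lipschitz, uniformly in $u$,
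\[
\cL F(u)=\frac1N\sum_{i=1}^N\big[(h\jump(u)-\alpha u_i)\phi'(u_i)-\lambda(u_i)\phi(u_i)\big]+O(1/N).
\]
By Lemma~\ref{lem:drift}, there is $c>0$ such that $\cL F\geq2c$ on $\{\gamma\le F\le\rho'+\eta\}$ for $N$ large. The jumps of $F(U)$ have size at most $(1+h)/N$, so Lemma~\ref{lem:mart} applies to its martingale part. We work on the resulting event, with $\eps=c\wedge(\eta/2)$.

{\bf Step 2.} Let $Y_t=F(U(t))-(\gamma+ct)\wedge\rho'$, so that $Y_0\geq\eta$. Suppose that $Y$ becomes non-positive for the first time at some $t\le e^{\theta N}$, and let $s=\sup\{r\le t:Y_r\geq\eta\}$. On $(s,t)$ we have $0<Y<\eta$, hence $\cL F(U)\geq2c$. Therefore, for $N$ large,
\[
Y_t\ \geq\ \eta-\frac{1+h}N+c(t-s)-\eps(1+t-s)\ >\ 0,
\]
a contradiction. Thus w.o.p.\ $\jump(U(t))\geq(\gamma+ct)\wedge\rho'$ for all $t$. This gives the first claim. The second follows, with $T_1=\ell+\rho'/c$, from \eqref{eq:J} with a small $\eps$ and from \eqref{eq:climb} with $x=0$.
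\end{proof}

\section{Longtime behavior of synchronous couplings}\label{sec:coupling}

\subsection{A pathwise inequality}
We compare $U$ with a second family $V=(V_1,\dots,V_N)$ driven by the same Poisson measures. It will be either another solution of \eqref{eq:U}, or a family of neurons with constant input $hp$, that is,
\begin{equation}\label{eq:V}
dV_i(t)=(hp-\alpha V_i(t))\,dt-V_i(t-)\int_{\R_+}\indiq_{\{z\le\lambda(V_i(t-))\}}\pi^i(dt,dz).
\end{equation}
In both cases $V$ satisfies \eqref{eq:flow} with its own input $\tilde J$. For \eqref{eq:V}, this input is $\tilde J(s,t)=hp\int_s^te^{-\alpha(t-r)}dr$. A ring is \emph{asynchronous} if it is a spike in exactly one of the two families. Let $NA_t$ be the number of asynchronous rings in $(0,t]$. The compensator of $A$ is $\int_0^tw_r\,dr$, where
\[
w_t=\frac1N\sum_{i=1}^N\big|\lambda(U_i(t))-\lambda(V_i(t))\big|\ \in[0,1].
\]

\begin{lem}\label{lem:path}
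If $t\geq\ell$ and $J(t-\ell,t)\wedge\tilde J(t-\ell,t)\geq1$, then
\[
w_t\ \le\ A_t-A_{t-\ell}+(R_t-R_{t-\ell})\sup_{s\in[t-\ell,t]}|J(s,t)-\tilde J(s,t)|.
\]
\end{lem}

\begin{proof}
We sort the indices $i$ according to what happens in $(t-\ell,t]$.

{\it Case 1.} Neither $U_i$ nor $V_i$ spikes. By \eqref{eq:flow} both are at least $1$ at time $t$, so $i$ contributes $0$ to $Nw_t$.

{\it Case 2.} Neuron $i$ has an asynchronous ring. It contributes at most $1$, and there are at most $N(A_t-A_{t-\ell})$ such indices.

{\it Case 3.} Otherwise $U_i$ and $V_i$ have a common last spike, at some time $s$. Then $U_i(t)=J(s,t)$ and $V_i(t)=\tilde J(s,t)$, and $\lambda$ is $1$-Lipschitz. There are at most $N(R_t-R_{t-\ell})$ such indices.
\end{proof}

We will combine this with an elementary fact. If $f$ takes values in $[0,1]$, $\kappa\in(0,1)$ and $\eps\geq0$, then, for $t$ ranging over an interval $[T_1,T']$,
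\begin{equation}\label{eq:delay}
\forall t,\ \ f(t)\le\frac\kappa\ell\int_{t-\ell}^tf+\eps\qquad\Longrightarrow\qquad\forall t,\ \ f(t)\le\kappa^{(t-T_1)/\ell}+\frac\eps{1-\kappa}.
\end{equation}
Indeed, the suprema $f_n$ of $f$ over $[T_1+n\ell,T']$ satisfy $f_{-1}\le1$ and $f_n\le\kappa f_{n-1}+\eps$.

\subsection{Coalescence of two systems}

\begin{prop}\label{prop:coalesce}
For every $\delta>0$ there exist $C,\theta$ such that any two solutions $U,V$ of \eqref{eq:U} started in $\{\jump\geq\delta\}$ satisfy
\[
\P\big(U(t)=V(t)\text{ for all }t\geq N\big)\geq1-Ce^{-\theta N}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:ell} we can choose $\eps>0$ with $\kappa:=\ell(1+h(\ell+\eps))<1$. Take $T_1$ from Proposition~\ref{prop:lower}, assume $N\geq2T_1$, and consider the stopping time
\[
\sigma=\inf\big\{t\geq T_1:\ J(t-\ell,t)\wedge\tilde J(t-\ell,t)<1\ \text{ or }\ R_t-R_{t-\ell}>\ell+\eps\big\}.
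\]
By Proposition~\ref{prop:lower} and \eqref{eq:R}, $\P(\sigma\le N)\le Ce^{-\theta N}$.

{\bf Step 1.} Common spikes cancel in $J-\tilde J$, so $|J(s,t)-\tilde J(s,t)|\le h(A_t-A_s)$. For $t\geq T_1$, Lemma~\ref{lem:path} then gives
\[
w_t\indiq_{\{t<\sigma\}}\le\frac\kappa\ell\big(A_{t\wedge\sigma}-A_{(t-\ell)\wedge\sigma}\big).
\]
Taking expectations, $f(t)=\E[w_t\indiq_{\{t<\sigma\}}]$ satisfies $f(t)\le\frac\kappa\ell\int_{t-\ell}^tf$. By \eqref{eq:delay}, the probability that $\sigma>N$ and that there is an asynchronous ring in $(N/2,N]$ is at most
\[
N\int_{N/2}^Nf(t)\,dt\ \le\ N^2\kappa^{(N/2-T_1)/\ell}.
\]

{\bf Step 2.} Suppose that $\sigma>N$ and that $U_i$ does not spike in $(N/2,N]$. By \eqref{eq:flow}, $U_i\geq1$ on $[N/2+\ell,N]$, so neuron $i$ has no ring in $(N/2+\ell,N]$. The probability that this happens for some $i$ is at most $Ne^{-(N/2-\ell)}$.

Outside these exponentially unlikely events, all spikes in $(N/2,N]$ are common to $U$ and $V$, and every neuron is reset at least once in that interval. By \eqref{eq:flow}, $U(N)=V(N)$, and the two solutions agree from then on.
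\end{proof}

\subsection{Staying close to the equilibrium rate}\label{sec:equilibrium}
Apart from the bounds on $p_*$, this subsection is needed only for case (3) of Theorem~\ref{thm:main} and for Theorem~\ref{thm:narrow}. We first construct the equilibrium by the usual fixed point argument \cite{FL,RT,CTV}.

\begin{proof}[Proof of Proposition~\ref{prop:g}, existence and bounds]
For $p>0$, a solution of \eqref{eq:V} regenerates at its spikes. Put $x_p(t)=hp(1-e^{-\alpha t})/\alpha$ and $Q_p(t)=\exp(-\int_0^t\lambda(x_p(s))ds)$. Its unique invariant law $g_p$ is given by
\[
g_p(\psi)=q(p)\int_0^\infty\psi(x_p(t))Q_p(t)\,dt,\qquad\frac1{q(p)}=\int_0^\infty Q_p(t)\,dt.
\]
The function $q$ is continuous, and $q(p)=g_p(\lambda)\in(0,1)$. The invariant laws of \eqref{eq:limit} other than $\delta_0$ are the $g_p$ with $q(p)=p$.

For $\mu=g_p$, the integral in Lemma~\ref{lem:drift} vanishes by invariance. Hence $q(p)\le p$ implies $q(p)\geq z_*$. It follows that $q(p)>p$ for $p<z_*$. As $q<1$, fixed points exist and they all lie in $[z_*,1)$. At a fixed point, $x_p(t)\le t/b$ and $Q_p(t)\geq e^{-t}$, so that $1-p=g_p(1-\lambda)\geq pe^{-b}b/2\geq b/4$, because $p\geq3/4$ and $b\le1/4$.
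\end{proof}

Until uniqueness is established, $g$ is any of these invariant laws, and $p_*$, $\cB_\delta$, $\cW$ are defined from it.

\begin{prop}\label{prop:band}
For every $\delta>0$ there exist $T\geq\ell$ and $\gamma_0\in(0,\delta)$ with the following properties. If $U(0)=u$ with $\jump(u)\geq\delta$, then w.o.p.\ $U(t)\in\cB_\delta$ for all $t\geq T$. If moreover $\cW(u)\le\gamma_0$, then w.o.p.\ $U(t)\in\cB_\delta$ for all $t\geq0$.
\end{prop}

\begin{proof}
{\bf Step 1.} We compare $U$ with independent limit neurons, as in \cite{Szn} and \cite[Proposition 4.1]{LM}. By symmetry assume $u_1\le\dots\le u_N$. Cut $g$ into $N$ consecutive slices $g_1/N,\dots,g_N/N$ of mass $1/N$. Let $V$ solve \eqref{eq:V} with $p=p_*$, where the $V_i(0)\sim g_i$ are independent of each other and of the Poisson measures. The $V_i$ are independent, and $\E\jump(V(t))=p_*$ for all $t$ since $g$ is invariant. Moreover $\E w_0=\cW(u)$, since the monotone coupling is optimal on the line.

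Fix $\eps\in(0,1)$. In this proof, $C$ depends only on $h$ and $\alpha$. Apply Hoeffding's inequality to $w_0$, and to $\jump(V(t))$ at the times $t\in\eps\mathbb N$. Between two such times, $\lambda(V_i)$ moves by at most $h\eps$ unless neuron $i$ rings, and rings are controlled by \eqref{eq:R}. So w.o.p.
\begin{equation}\label{eq:iid}
w_0\le\cW(u)+\eps,\qquad|\jump(V(t))-p_*|\le C\eps,\qquad|\jump(U(t))-p_*|\le w_t+C\eps.
\end{equation}
By Lemma~\ref{lem:mart}, \eqref{eq:J} and \eqref{eq:iid}, w.o.p., for all $s\le t$,
\begin{equation}\label{eq:AJ}
\begin{split}
A_t-A_s&\le\int_s^tw_r\,dr+\eps(1+t-s),\\
|J(s,t)-\tilde J(s,t)|&\le h\int_s^tw_r\,dr+C\eps(1+t-s).
\end{split}
\end{equation}

{\bf Step 2.} Since $p_*>\rho$, \eqref{eq:climb} gives $\tilde J(t-\ell,t)\geq1$. By Proposition~\ref{prop:lower}, Lemma~\ref{lem:path}, \eqref{eq:R} and \eqref{eq:AJ}, w.o.p.
\[
w_t\le(1+h\ell)\int_{t-\ell}^tw_r\,dr+C\eps\qquad\text{for all }t\geq T_1.
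\]
By \eqref{eq:ell} and \eqref{eq:delay}, $w_t\le(15/16)^{(t-T_1)/\ell}+C\eps$. Choose $T\geq T_1$ so that the first term is at most $\delta/2$ for $t\geq T$, and then $\eps$ small. The first claim follows from \eqref{eq:iid}.

{\bf Step 3.} For $t\le T$ we argue as in Lemma~\ref{lem:path}, on the interval $(0,t]$. Only Case 1 changes. As $hp_*>\alpha$, the $1$-Lipschitz map $y\mapsto\lambda(e^{-\alpha t}y+\tilde J(0,t))$ is constant on $[1,\infty)$. So an index without spike contributes at most $|\lambda(u_i)-\lambda(V_i(0))|+|J(0,t)-\tilde J(0,t)|$. Hence, w.o.p.,
\[
w_t\le w_0+A_t+\sup_{s\le t}|J(s,t)-\tilde J(s,t)|\le\cW(u)+C\eps(1+T)+(1+h)\int_0^tw_r\,dr.
\]
Gronwall's lemma and \eqref{eq:iid} give the second claim, with $\gamma_0=\frac\delta2e^{-(1+h)T}$ and $\eps$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:g}, uniqueness]
Apply Proposition~\ref{prop:band} to two fixed points $p,p'$ of $q$, with $u=(1,\dots,1)$. It gives $|p-p'|\le2\delta$ for every $\delta\in(0,1)$.
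\end{proof}

\section{A general criterion for exponential exit times}\label{sec:general}

Let $X$ be a right-continuous time-homogeneous Markov process on a Polish space, $\tau$ its exit time from a measurable set $\cD$, and $m(x)=\E_x\tau$.

\begin{theo}\label{thm:general}
Let $s,\eps>0$. Suppose that two copies of $X$ started from any two points of $\cD$ can be coupled so as to agree at all times $t\geq s$ with probability at least $1-\eps$. For $x\in\cD$ with $0<m(x)<\infty$, put
\[
\Delta(x)=\eps+\P_x(\tau\le s)+\frac s{m(x)}.
\]
Then
\[
\sup_{t\geq0}\big|\P_x(\tau\geq t\,m(x))-e^{-t}\big|\le2\Delta(x).
\]
If $x,y$ are two such points and $\Delta(x)+\Delta(y)\le1/20$, then
\[
\Big|\frac{m(x)}{m(y)}-1\Big|\le15\big(\Delta(x)+\Delta(y)\big).
\]
\end{theo}

\begin{proof}
Write $F_x(t)=\P_x(\tau>t)$. Two copies which have not left $\cD$ by time $s$, and which agree from time $s$ on, have the same exit time. So for all $x,y\in\cD$ and $t\geq0$,
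\begin{equation}\label{eq:xy}
|F_x(t)-F_y(t)|\le\eps+\P_x(\tau\le s)+\P_y(\tau\le s).
\end{equation}
Fix $x$, write $m=m(x)$, and let $\mu=\frac1m\E_x\int_0^\tau\delta_{X_r}dr$, which is a probability measure on $\cD$. By the Markov property,
\[
G(t):=\P_\mu(\tau>t)=\frac1m\int_0^\infty\P_x(\tau>r+t)\,dr=1-\frac1m\int_0^tF_x(r)\,dr.
\]
In particular $\P_\mu(\tau\le s)\le s/m$. Integrating \eqref{eq:xy} against $\mu(dy)$ thus gives $|F_x-G|\le\Delta(x)$. Since $G(0)=1$ and $mG'=-G+(G-F_x)$ almost everywhere,
\[
|G(t)-e^{-t/m}|=\Big|\frac1m\int_0^te^{-(t-r)/m}\big(G(r)-F_x(r)\big)dr\Big|\le\Delta(x).
\]
Hence $|F_x(t)-e^{-t/m}|\le2\Delta(x)$ for all $t$, and taking left limits proves the first claim.

This bound for $x$ and for $y$, together with \eqref{eq:xy} at $t=m(x)$, yields
\[
\big|e^{-1}-e^{-m(x)/m(y)}\big|\le3\big(\Delta(x)+\Delta(y)\big)\le3/20.
\]
Both exponentials lie in $[1/5,1]$, where the logarithm is $5$-Lipschitz. This proves the second claim.
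\end{proof}

\section{Application to the system of neurons}\label{sec:conclusion}

\subsection{Reduction to a bound on early exits}

\begin{prop}\label{prop:reduce}
Let $\delta,\vartheta>0$ and $\cD\subset\{\jump\geq\delta\}$. Then $\sup_u\E_u\tau<\infty$ for each $N$. Moreover there exist $C,\theta$ such that, for $N$ large and all $\cK\subset\cD$,
\[
\cE_N(\cK)\wedge1\le C\Big(\sup_{u\in\cK}\P_u(\tau<e^{\vartheta N})+e^{-\theta N}\Big).
\]
\end{prop}

\begin{proof}
Choose $t_0>0$ with $(1+h)e^{-\alpha t_0}<\delta$. Consider the event that each neuron rings exactly once in $(0,1]$ and never in $(1,1+t_0]$. Just after its ring a neuron has potential at most $1$, whether or not it has spiked, and it then receives at most $h$. On this event $\jump(U(1+t_0))<\delta$, whatever $U(0)$. Its probability is positive, so repeating the trial bounds $\tau/(1+t_0)$ by a geometric variable whose law does not depend on $U(0)$.

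Let $q$ be the supremum on the right-hand side. By enlarging $C$, we may assume that $q\le1/100$. Then $\E_u\tau\geq e^{\vartheta N}/2$ on $\cK$. By Proposition~\ref{prop:coalesce}, Theorem~\ref{thm:general} applies with $s=N$. For $N$ large and $u\in\cK$,
\[
\Delta(u)\le Ce^{-\theta N}+q+2Ne^{-\vartheta N}\le1/40,
\]
and the result follows.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:reduce}, it is enough to check that, starting from $\cK$, w.o.p.\ $U(t)\in\cD$ for all $t$. In case (1) this is Proposition~\ref{prop:lower}, and in case (3) it is Proposition~\ref{prop:band}. In case (2), $\delta>1-z_*$ and $z_*\le p_*<1$, so $p_*+\delta>1$ and $p_*-\delta<z_*$. Also $p_*-\delta>0$ by \eqref{eq:D}. Thus $\cD\supset\{\jump\geq p_*-\delta\}$ and $\cK\subset\{\jump\geq p_*-\gamma\}$, and Proposition~\ref{prop:lower} applies again.
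\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:narrow}]
{\bf Step 1.} Take $T$ from Proposition~\ref{prop:band}. For $u\in\cD$, that proposition gives $\P_u(\tau<e^{\theta N})\le\P_u(\tau\le T)+Ce^{-\theta N}$. The upper bound in \eqref{eq:criterion} follows from Proposition~\ref{prop:reduce}.

{\bf Step 2.} For the lower bound we may assume that $\cE_N:=\cE_N(\cB_\gamma)\le1$. For $N$ large, $\cB_\gamma$ contains a point $v$ with $\cW(v)\le\gamma_0$, and $\E_v\tau\geq e^{\theta N}/2$ by Theorem~\ref{thm:main}. Hence every $u\in\cB_\gamma$ satisfies $\E_u\tau\geq e^{\theta N}/4$, and
\[
\P_u(\tau\le T)\le1-\P_u(\tau\geq2T)\le\cE_N+1-e^{-2T/\E_u\tau}\le\cE_N+8Te^{-\theta N}.
\]

{\bf Step 3.} Let $\cD=\cB_\delta$ with $\delta\le b/8$. This domain satisfies \eqref{eq:D}, and $\delta\le(1-p_*)/2$ by Proposition~\ref{prop:g}. Start from $u=(p_*,\dots,p_*)$, which belongs to $\cB_\gamma$ for every $\gamma$, and let $t_1=\ell(1-p_*)\le T$. Since $\jump(u)=p_*>\rho$, Proposition~\ref{prop:lower} shows that w.o.p.\ $\jump(U(t))\geq\rho$ for all $t$. By \eqref{eq:flow}, \eqref{eq:J} and \eqref{eq:climb} with $x=p_*$, w.o.p.\ every neuron without a ring in $(0,t_1]$ has potential at least $1$ at time $t_1$. By \eqref{eq:R} and $\ell\le3/8$, for any $\eps>0$, w.o.p.
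\[
\jump(U(t_1))\ \geq\ 1-R_{t_1}\ \geq\ p_*+\tfrac58(1-p_*)-\eps.
\]
For $\eps$ small this exceeds $p_*+\delta$. So $\P_u(\tau\le T)\to1$, and $q_N\to1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andre} M. Andr\'e. A result of metastability for an infinite system of spiking neurons. arXiv:1905.07053.

\bibitem{BP} A. D. Barbour and P. K. Pollett. Total variation approximation for quasi-equilibrium distributions. \emph{J. Appl. Probab.} 47 (2010), 934--946.

\bibitem{BOV} S. Brassesco, E. Olivieri and M. E. Vares. Couplings and asymptotic exponentiality of exit times. \emph{J. Stat. Phys.} 93 (1998), 393--404.

\bibitem{BM} P. Br\'emaud and L. Massouli\'e. Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} 24 (1996), 1563--1588.

\bibitem{CGOV} M. Cassandro, A. Galves, E. Olivieri and M. E. Vares. Metastable behavior of stochastic dynamics: a pathwise approach. \emph{J. Stat. Phys.} 35 (1984), 603--634.

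\bibitem{CTV} Q. Cormier, E. Tanr\'e and R. Veltz. Long time behavior of a mean-field model of interacting neurons. \emph{Stochastic Process. Appl.} 130 (2020), 2553--2595.

\bibitem{DGLP} A. De Masi, A. Galves, E. L\"ocherbach and E. Presutti. Hydrodynamic limit for interacting neurons. \emph{J. Stat. Phys.} 158 (2015), 866--902.

\bibitem{DO} A. Duarte and G. Ost. A model for neural activity in the absence of external stimuli. \emph{Markov Process. Related Fields} 22 (2016), 37--52.

\bibitem{FMNS} R. Fernandez, F. Manzo, F. R. Nardi and E. Scoppola. Asymptotically exponential hitting times and metastability: a pathwise approach without reversibility. arXiv:1406.2637.

\bibitem{FL} N. Fournier and E. L\"ocherbach. On a toy model of interacting neurons. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 1844--1876.

\bibitem{GL} A. Galves and E. L\"ocherbach. Infinite systems of interacting chains with memory of variable length: a stochastic model for biological neural nets. \emph{J. Stat. Phys.} 151 (2013), 896--921.

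\bibitem{Laxa} K. de S. Laxa. Metastability in a stochastic system of spiking neurons with leakage. arXiv:2205.05191.

\bibitem{LM} E. L\"ocherbach and P. Monmarch\'e. Metastability for systems of interacting neurons. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 58 (2022), 343--378. arXiv:2004.13353.

\bibitem{Mon} P. Monmarch\'e. Long-time propagation of chaos and exit times for metastable mean-field particle systems. arXiv:2503.00157.

\bibitem{PR} E. A. Pek\"oz and A. R\"ollin. New rates for exponential approximation and the theorems of R\'enyi and Yaglom. \emph{Ann. Probab.} 39 (2011), 587--608.

\bibitem{RT} P. Robert and J. Touboul. On the dynamics of random neuronal networks. \emph{J. Stat. Phys.} 165 (2016), 545--584.

\bibitem{Szn} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

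\end{thebibliography}

\end{document}
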